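\documentclass[conference]{IEEEtran}
\usepackage{xspace}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{thm-restate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FO}{\textrm{\upshape FO}\xspace}
\newcommand{\GFO}{\textrm{\upshape GFO}\xspace}
\newcommand{\GNFO}{\textrm{\upshape GNFO}\xspace}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\red}{{\upharpoonright}}
\newcommand{\head}[1]{\medskip\par\noindent\textbf{#1 ~~}}

\begin{document}
\title{Craig Interpolation for Guarded Sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}
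\maketitle

\begin{abstract}
We show that a fragment of first-order logic that contains the guarded fragment (\GFO), is closed under Boolean connectives and renaming, and has Craig interpolation merely for sentences, expresses every sentence of the guarded-negation fragment (\GNFO). This removes both the free variables and the closure under substitution from a theorem of ten Cate and Comer. It also identifies \GNFO as the least extension of \GFO with the projective Beth property. The statement becomes false if the logic need not be first-order, or if Craig interpolation is weakened to $\Delta$-interpolation.
\end{abstract}

\section{Background}

\noindent\textbf{Guarded Fragments and Interpolation ~~}
The guarded fragment (\GFO)~\cite{ABN} and the guarded-negation fragment (\GNFO)~\cite{BCS} are decidable fragments of first-order logic (\FO) that generalize modal logic. Every \GFO-sentence is equivalent to a \GNFO-sentence. The two differ over the \emph{Craig Interpolation Property} (CIP), which asks that every entailment $\alpha\models\beta$ factor through a formula whose relation symbols and free variables are common to $\alpha$ and $\beta$. Like \FO~\cite{Craig}, \GNFO has CIP and the projective Beth definability property~\cite{BBC}. \GFO lacks CIP, although it has the non-projective Beth property~\cite{HM}.

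\head{Repairing Interpolation}
One response to the failure of CIP is to decide, for each entailment separately, whether an interpolant exists~\cite{JW}. Another is to enlarge the logic. Ten Cate and Comer~\cite{CC23} proved that every \FO-fragment with CIP that contains the self-guarded \GFO-formulas, and is closed under self-guarded substitution, conjunction and disjunction, contains \GNFO. Their later paper~\cite{CC25} extends this to abstract logics, and is to our knowledge the strongest result of this kind.

Their proof builds up conjunctive queries one quantifier at a time. Each step uses an entailment between formulas \emph{with free variables}, designed to have just one interpolant up to equivalence.

\head{Are the Free Variables Needed?}
In abstract model theory, interpolation is normally a property of sentences. For logics extending \FO the restriction is harmless, since free variables can be traded for constants. For guarded logics that trade changes the problem: if interpolation also applies to constants, then repairing \GFO yields all \FO-sentences~\cite{tC05}. Over relational signatures, interpolation for sentences is therefore a weaker demand than CIP, and one might expect that a logic smaller than \GNFO could meet it.

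We prove that no such Boolean-closed \FO-fragment exists. We also show that the method of unique interpolants cannot prove this. Unique interpolants between sentences do not even force a logic to express the existence of a triangle. Our proof has to extract an exact definition from an interpolant about which almost nothing is known.

\section{Repairing Interpolation for \GFO-Sentences}

Signatures are finite and consist of relation symbols of positive arity. Equality is available. Structures are non-empty and may be infinite. An atom $\alpha$, possibly an equality, \emph{guards} $\varphi$ if it contains every free variable of $\varphi$. \GFO is obtained from the atoms and $\top$ by Boolean connectives and quantifications $\exists\bar x(\alpha\land\varphi)$, where $\alpha$ guards $\varphi$. \GNFO is obtained from the atoms and $\top$ by $\land$, $\lor$, $\exists$ and negations $\alpha\land\neg\varphi$, where $\alpha$ guards $\varphi$. A formula is \emph{self-guarded} if it is a sentence or has the form $(\exists\bar z\alpha)\land\varphi$, where $\alpha$ is an atom and all free variables of $\varphi$ are free in $\exists\bar z\alpha$.

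An \emph{\FO-fragment} is any set $L$ of \FO-formulas. It \emph{expresses} $\psi$ if it contains an equivalent formula with no additional relation symbols or free variables. As in~\cite{CC23}, we write $L'\preceq L$, $L'\preceq_{sg}L$ and $L'\preceq_{sent}L$ if $L$ expresses, respectively, all formulas, all self-guarded formulas and all sentences of $L'$. Closure under an operation means that $L$ expresses its result. A \emph{renaming} is an injective, arity-preserving replacement of relation symbols. Finally, $L$ has \emph{sentential CIP} if every entailment between $L$-sentences has an interpolant that is an $L$-sentence.

Our main result is as follows.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $L$ be an \FO-fragment such that
\begin{enumerate}
\item $\GFO\preceq_{sent}L$,
\item the sentences of $L$ are closed under renaming,
\item the sentences of $L$ are closed under negation and conjunction, and
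\item $L$ has sentential CIP.
\end{enumerate}
Then $\GNFO\preceq_{sent}L$.
\end{restatable}

\GNFO itself satisfies 1)--4), so for sentences it is the least such fragment. The hypotheses of~\cite{CC23} imply ours. Indeed, renaming is a self-guarded substitution, and $\neg\alpha$ results from substituting $x=x\land\alpha$ for $P$ in $\neg\exists xP(x)$.

The theorem also has consequences for open formulas. A sentence $\gamma$ \emph{implicitly defines} $R$ from a signature $\sigma$ if any two models of $\gamma$ with the same $\sigma$-reduct interpret $R$ identically. $L$ has the \emph{projective Beth property} if, whenever this holds with $\gamma\in L$, some $\chi(\bar x)\in L$ over $\sigma$ satisfies $\gamma\models\forall\bar x(R(\bar x)\leftrightarrow\chi)$.

\begin{restatable}{corollary}{cormain}\label{cor:main}
Let $L$ be an \FO-fragment satisfying conditions 1)--3) of Theorem~\ref{thm:main}.
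\begin{enumerate}[(a)]
\item If $L$ has the projective Beth property and expresses $\exists x\chi$ for all $\chi(x)\in L$, then $\GNFO\preceq_{sg}L$.
\item If $L$ has CIP, expresses all atoms and negated unary atoms, and is closed under conjunction and disjunction of formulas, then $\GNFO\preceq L$.
\end{enumerate}
\end{restatable}

Part (b) is the theorem of~\cite{CC23} with substitution replaced by renaming and negation of sentences.

By a \emph{conjunctive query} (CQ) we mean a formula $\exists\bar z\bigwedge_i\alpha_i$ with at least one conjunct, in which the $\alpha_i$ are relational atoms and every variable occurs in some $\alpha_i$. Its \emph{canonical structure} has the variables as elements and the atoms as facts. The CQ is \emph{connected} if that structure has a connected Gaifman graph. Most of the work goes into showing that two variables of a CQ can be identified.

\begin{restatable}{proposition}{propkey}\label{prop:key}
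Let $L$ be as in Theorem~\ref{thm:main}, let $\varphi(x,y)$ be a connected CQ, and let $P$ be a fresh unary symbol. If $L$ expresses $\exists xy(P(x)\land P(y)\land\varphi(x,y))$, then $L$ expresses $\exists x\,\varphi(x,x)$.
\end{restatable}

The proofs are in Appendix~\ref{app:main}. In outline, call $a$ a \emph{loop} if $\varphi(a,a)$ holds. Interpolation gives a sentence $\theta$ that detects a certain pattern with two nearby loops, and rejects all structures with a certain colouring. By Gaifman's theorem, $\theta$ does not notice interactions between loops that are far apart. If $L$ cannot express the existence of a loop, then loops can be inserted unnoticed into large loop-free parts of a structure. A double induction uses such insertions to bring loops ever closer together, until $\theta$ overlooks the pattern it was chosen to detect.

Several ingredients come from earlier work. Marking variables by fresh unary predicates is the device of~\cite{CC23}. Setting a pattern against a colouring is how Hoogland and Marx~\cite{HM} refute CIP for \GFO. The passage from CQs to \GNFO uses the normal form idea of~\cite{BCS}.

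\section{Repairs That Avoid \GNFO}

It is natural to hope for Theorem~\ref{thm:main} with no closure conditions, or, as in~\cite{CC25}, for arbitrary abstract logics. Both statements are false. By an \emph{abstract logic} we mean a collection of formulas, each with a signature, a set of free variables, and a satisfaction relation that depends only on these. A logic has \emph{sentential $\Delta$-interpolation} if it defines every class of structures such that the class and its complement each consist of the reducts of the models of one of its sentences. For a binary symbol $E$, consider the \GNFO-sentence
\[t_E:=\exists xyz\,(E(x,y)\land E(y,z)\land E(z,x)).\]

\begin{restatable}{theorem}{thmlimits}\label{thm:limits}
There are logics $L_1,\dots,L_4$ that express all \GFO-sentences, are closed under renaming, and do not express $t_E$, such that
\begin{enumerate}
\item $L_1$ is an abstract logic closed under $\neg$ and $\land$, with sentential CIP;
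\item $L_2$ is an \FO-fragment closed under $\neg$ and $\land$, with sentential $\Delta$-interpolation;
\item $L_3$ is an \FO-fragment closed under $\land$, with sentential CIP;
\item $L_4$ is an \FO-fragment closed under $\neg$, with sentential CIP.
\end{enumerate}
\end{restatable}

So in Theorem~\ref{thm:main} neither first-orderness nor either Boolean connective can simply be omitted, and condition 4) cannot be weakened to $\Delta$-interpolation. For abstract logics, a short variant of the argument of~\cite{CC23} shows that exactly one free variable is missing.

\begin{restatable}{proposition}{propone}\label{prop:one}
Let $L$ be an abstract logic satisfying conditions 1)--3) of Theorem~\ref{thm:main}. Suppose that $L$ expresses all \GFO-formulas with one free variable, as well as $\exists x\chi$ and $\chi\lor\alpha$ for all formulas $\chi(x)$ and sentences $\alpha$ of $L$. If $L$ has CIP for formulas with at most one free variable, then $\GNFO\preceq_{sent}L$.
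\end{restatable}

Both results are proved in Appendix~\ref{app:limits}. We leave open whether condition 3) of Theorem~\ref{thm:main} can be replaced by closure under $\land$ and $\lor$.

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $L$ satisfy conditions 1)--4). We may assume that $L$ contains every sentence that it expresses, as this preserves the conditions. Distances $d$ and balls refer to the Gaifman graph, in which two elements are adjacent if they occur together in a fact. We put $d(X,Y)=\infty$ if $X$ or $Y$ is empty. An element is \emph{isolated} if it occurs in no fact, and $\sqcup$ denotes disjoint union. Homomorphisms do not increase distances.

\begin{definition}
A class of $\sigma$-structures is \emph{projective} if it consists of the $\sigma$-reducts of the models of some $L$-sentence. A sentence is projective if its class of models is.
\end{definition}

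\begin{lemma}\label{lem:proj}~
\begin{enumerate}[(a)]
\item Projective classes are closed under finite unions and intersections.
\item Every CQ-sentence is projective. So is the class of structures with a homomorphism to a fixed finite structure $K$.
\item Any two disjoint projective classes of $\sigma$-structures are separated by an $L$-sentence over $\sigma$. In particular, if $\psi$ and $\neg\psi$ are projective, then $L$ expresses $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (c), rename the auxiliary symbols of the two defining sentences $\alpha,\beta$ apart. In (a), take $\alpha\lor\beta$ or $\alpha\land\beta$. In (c), take an interpolant for $\alpha\models\neg\beta$.

For (b), guard all variables of the CQ by one fresh atom. A homomorphism to $K$ is described by unary predicates $C_t$, for $t\in K$, that partition the domain and satisfy the \GFO-sentences
\[\textstyle\forall\bar x\big(R(\bar x)\to\bigvee_{\bar t\in R^K}\bigwedge_j C_{t_j}(x_j)\big).\qedhere\]
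\end{proof}

The next lemma lets us use auxiliary elements, and not only auxiliary relations, when defining a CQ.

\begin{lemma}\label{lem:crit}
Let $q$ be a CQ-sentence over $\sigma$, and let $\beta\in L$ be a sentence with $\beta\models\neg q$. Suppose that every finite $\sigma$-structure satisfying $\neg q$ has an injective homomorphism into the $\sigma$-reduct of a model of $\beta$. Then $L$ expresses $q$.
\end{lemma}

\begin{proof}
Let $M\models\neg q$ have infinite cardinality $\kappa$. Adding $\kappa$ isolated elements to $M$ preserves $\neg q$. Apply compactness and the L\"owenheim--Skolem theorem to $\beta$ together with the facts and inequalities of the enlarged structure. This gives:
\begin{itemize}
\item[$(*)$] $M$ has an injective homomorphism into a model of $\beta$ of size $\kappa$ that leaves $\kappa$ elements outside its image.
\end{itemize}

Let $q$ have $k$ variables. Take copies $\beta_0,\dots,\beta_k$ of $\beta$ over disjoint fresh signatures, and write $R_i$ for the $i$-th copy of $R\in\sigma$. Let $\beta'\in L$ be the conjunction of the $\beta_i$, a \GFO-sentence saying that fresh unary predicates $U_0,\dots,U_k$ are pairwise disjoint, and all the sentences
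\[\textstyle\forall\bar x\big(R(\bar x)\land\bigwedge_j\neg U_i(x_j)\to R_i(\bar x)\big).\]
Any match of $q$ avoids some $U_i$, and so contradicts $\beta_i$. Hence $\beta'\models\neg q$.

Conversely, every infinite $M\models\neg q$ expands to a model of $\beta'$. To see this, partition $M$ into sets $U_0,\dots,U_k$ of size $|M|$. For each $i$, apply $(*)$ to the substructure $M\setminus U_i$, and use $U_i$ to represent the elements outside the image.

By Lemma~\ref{lem:proj}, some $\theta\in L$ over $\sigma$ follows from $q$ and fails in every infinite model of $\neg q$. By compactness, $\theta\land\neg q$ has only finitely many models $K_1,\dots,K_n$ up to isomorphism, all finite. So $\neg q$ holds exactly when $\theta$ fails or there is a homomorphism to some $K_i$. Thus both $\neg q$ and $q$ are projective, and $L$ expresses $q$.
\end{proof}

\head{Covers and marked trees}
Until the proof of Proposition~\ref{prop:key} is complete, fix $\varphi(x,y)$ satisfying its hypothesis. Let $\sigma=\sig(\varphi)$ and $q=\exists x\,\varphi(x,x)$. A \emph{loop} is an element $a$ with $\varphi(a,a)$. Let $T_0$ be the canonical structure of $\varphi(x,y)$.

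If $T_0$ has a loop, then $q\equiv\exists xy\,\varphi(x,y)$. In that case $\neg q$ is projective, as witnessed by
\[\forall xP(x)\land\neg\exists xy(P(x)\land P(y)\land\varphi(x,y)),\]
and so $L$ expresses $q$. We therefore assume that $T_0$ is loop-free.

Let $\tau=\sigma\cup\{N\}$, with $N$ a fresh binary symbol. To \emph{link} $a$ and $b$ is to add the facts $N(a,b)$ and $N(b,a)$.

\begin{definition}
A $\tau$-structure is \emph{coverable} if it has a subset $P$ such that every pair in $N$ has a member in $P$, and no $a,b\in P$, equal or not, satisfy $\varphi(a,b)$.
\end{definition}

The class of coverable structures is projective, by the hypothesis on $\varphi$. It is closed under disjoint unions because $\varphi$ is connected. A structure with a homomorphism to a coverable structure is coverable, by pulling back $P$.

\begin{definition}
A \emph{tree} is a $\tau$-structure built from finitely many disjoint finite loop-free $\sigma$-structures, its \emph{blocks}, by linking elements of distinct blocks so that the blocks and links form a tree in the graph-theoretic sense (in particular, two blocks have at most one link). A \emph{marked tree} is a pair $(T,X)$ with $T$ a tree and $X\subseteq T$.
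\end{definition}

Every tree is coverable. Choose a root block, and let $P$ contain the end of each link that lies farther from the root. Each block then has at most one element in $P$. Every match of $\varphi$ lies within one block, and blocks have no loops.

Let $Q$ be the canonical structure of $\varphi(x,x)$, with $x$ as its root. From a marked tree $(T,X)$ we form two structures.
\begin{itemize}
\item $T^\flat(X)$ is obtained by adding, for each $v\in X$, a fresh copy $Q_v$ of $Q$ and linking its root to $v$.
\item $T^\sharp(X)$ is obtained by adding, for each $v\in X$, a single fresh element $w_v$ on which all $\sigma$-facts hold, and linking it to $v$.
\end{itemize}
Let $\pi\colon T^\flat(X)\to T^\sharp(X)$ be the homomorphism that fixes $T$ and sends $Q_v$ to $w_v$.

View $T_0$ as a tree with one block, and put $F=T_0^\flat(\{x,y\})$. No coverable structure receives a homomorphism from $F$. Indeed, the images of the two roots are loops, so they lie outside $P$. The images of $x$ and $y$ then lie in $P$, although they satisfy $\varphi$.

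\head{From an interpolant to a local class}
A formula $\psi(x)$ is \emph{$r$-local} if its truth at $a$ is unchanged on passing to the substructure induced on the ball of radius $r$ around $a$. Gaifman's theorem~\cite{Gaifman} says that, over all structures, every \FO-sentence is equivalent to a Boolean combination of sentences of the form ``there are $k$ elements, at pairwise distance greater than $2r$, that satisfy $\psi$'', with $\psi$ an $r$-local formula.

\begin{lemma}\label{lem:local}
There are a class $\W$ of $\tau$-structures and a number $D$ with the following properties.
\begin{enumerate}[(a)]
\item Every coverable structure is in $\W$.
\item No member of $\W$ receives a homomorphism from $F$.
\item $\W$ is defined by $\forall x\lambda(x)$ for some $D$-local formula $\lambda$.
\item For some sentence $\omega\in L$ and unary symbol $U$, the members of $\W$ are exactly the $\tau$-structures induced on $U$ in models of $\omega$.
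\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:proj}, some $\theta\in L$ over $\tau$ is true in all structures that receive a homomorphism from $F$, and false in all coverable structures. Apply Gaifman's theorem to $\theta$, obtaining parameters $(k_i,r_i,\psi_i)$ for $i\le n$. Let $k\geq 1$ bound the $k_i$, and let $D$ bound the $r_i$.

Let $\nu_i(W)$ be the largest $j\le k$ such that $W$ has $j$ elements satisfying $\psi_i$ at pairwise distance greater than $2r_i$. The vector $\nu(W)$ determines the truth value of $\theta$ in $W$, and
\[\nu_i(W\sqcup W')=\min(k,\nu_i(W)+\nu_i(W')).\]
Let $I$ consist of $k$ isolated elements, and let $[W]$ be the truth value of $\theta$ in $W\sqcup I$. Using more than $k$ isolated elements here would not change $\nu$, and hence would not change $[W]$.

Write $W\sim W'$ if $[W\sqcup V]=[W'\sqcup V]$ for all $V$. This is a congruence for $\sqcup$. It has finitely many classes, since $\nu(W)=\nu(W')$ implies $W\sim W'$. As coverable structures are closed under $\sqcup$, there is a coverable $Z$ with $\nu_i(Z)=k$ whenever $\nu_i$ is non-zero on some coverable structure. Define
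\[\W=\{W : Z\sqcup W\sim Z\}.\]

\smallskip\noindent(a) If $W$ is coverable, then $\nu(Z\sqcup W)=\nu(Z)$.

\smallskip\noindent(b) If $W\in\W$, then $[Z\sqcup W\sqcup I]=[Z\sqcup I]$. This value is false, because $Z\sqcup I\sqcup I$ is coverable. So $F$ has no homomorphism to $W$.

\smallskip\noindent(c) Let $J$ be the set of those $i$ for which $\nu_i$ vanishes throughout $\W$, and let $\lambda=\bigwedge_{i\in J}\neg\psi_i$. Members of $\W$ satisfy $\forall x\lambda$. Since $\W$ is closed under $\sqcup$, some $W_0\in\W$ has $\nu_i(W_0)=k$ for all $i\notin J$. If $W\models\forall x\lambda$, then $\nu(W_0\sqcup W)=\nu(W_0)$, and so
\[Z\sqcup W\sim Z\sqcup W_0\sqcup W\sim Z\sqcup W_0\sim Z.\]

\smallskip\noindent(d) The difficulty is that $L$ need not be able to describe $Z$. We describe all $\sim$-classes at once instead. Choose one representative of each, say $\Gamma_1,\dots,\Gamma_m$, such that $\Gamma_1,\dots,\Gamma_c$ are coverable and represent all classes that have a coverable member. The matrix $([\Gamma_i\sqcup\Gamma_j])_{i,j\le m}$ is symmetric. By the definition of $\sim$, its rows are pairwise distinct.

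Take unary predicates $U,A_1,\dots,A_m,B_1,\dots,B_m$, which we call sorts and identify with the $\tau$-structures that they induce. Using a fresh guard, \GFO can require that the sorts be non-empty and disjoint, and that at least $k$ elements lie outside all of them. For each set $S$ of sorts, take a fresh copy $\tau_S$ of $\tau$, with the \GFO-expressible axioms
\[\textstyle\forall\bar x\big(R_S(\bar x)\leftrightarrow R(\bar x)\land\bigvee_{V\in S}\bigwedge_jV(x_j)\big).\]
The $\tau_S$-reduct is then the disjoint union of the sorts in $S$ and at least $k$ isolated elements. So the copy of $\theta$ over $\tau_S$ has truth value $[\bigsqcup S]$.

Write $A$ for $A_1\sqcup\dots\sqcup A_c$. Let $\omega$ consist of the above axioms together with the following conditions:
\begin{enumerate}[(i)]
\item $[A_i\sqcup B_j]=[\Gamma_i\sqcup\Gamma_j]$ for all $i,j\le m$;
\item $A_1,\dots,A_c$ are coverable;
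\item $[A\sqcup U\sqcup B_j]=[A\sqcup B_j]$ for all $j\le m$.
\end{enumerate}
Conditions (i) and (iii) are Boolean combinations of copies of $\theta$. For (ii), use copies, over $\tau_{\{A_i\}}$ and fresh auxiliary symbols, of the sentence showing that coverability is projective. Isolated elements do not affect coverability. Thus $\omega\in L$.

Suppose that (i) and (ii) hold. By (i), the $A_i$ are pairwise inequivalent, and so are the $B_j$. By counting, the $B_j$ represent all classes, and $A_1,\dots,A_c$ represent all classes with a coverable member. One of $A_1,\dots,A_c$ is therefore equivalent to $Z$, and (a) gives $A\sim Z$. Hence (iii) says exactly that $Z\sqcup U\sim Z$, that is, $U\in\W$.

Conversely, for $W\in\W$, the disjoint union of $W$, $I$ and two copies of each $\Gamma_i$ expands to a model of $\omega$ in which $U=W$.
\end{proof}

\head{Realizing marked trees}
Fix $\W$, $D$, $\lambda$ and $\omega$ as in Lemma~\ref{lem:local}.

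\begin{definition}
A \emph{realization} of a marked tree $(T,X)$ consists of a structure $W\in\W$ and homomorphisms
\[T^\flat(X)\xrightarrow{\ s\ }W\xrightarrow{\ h\ }T^\sharp(X)\qquad\text{with } h\circ s=\pi.\]
\end{definition}

The map $s$ ensures that $W$ has the loops prescribed by $X$. The map $h$ ensures that $W$ is coverable away from them. Every $(T,\emptyset)$ is realized by $T$ itself, whereas $(T_0,\{x,y\})$ has no realization, by Lemma~\ref{lem:local}(b).

\begin{lemma}\label{lem:glue}
If $(T,X)$ and $(T,Y)$ are realizable and $d(X,Y)\ge4D+1$, then $(T,X\cup Y)$ is realizable.
\end{lemma}

\begin{proof}
Let $(W_1,s_1,h_1)$ and $(W_2,s_2,h_2)$ be the two realizations. Let $V_1=\{t\in T:d(t,X)\le2D\}$ and $V_2=T\setminus V_1$, so that $X\subseteq V_1$ and $Y\subseteq V_2$. Call a fact of $T$ \emph{crossing} if it meets both $V_1$ and $V_2$. The elements of a crossing fact are at distance $2D$ or $2D+1$ from $X$, and hence at distance at least $2D$ from $X\cup Y$.

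Let $s$ agree with $s_1$ on $V_1$ and on $Q_v$ for $v\in X$, and with $s_2$ on $V_2$ and on $Q_v$ for $v\in Y$. Let $W$ be $W_1\sqcup W_2$ together with the $s$-images of the crossing facts, which we call \emph{new}. Let $h=h_1\cup h_2$. Then $s\colon T^\flat(X\cup Y)\to W$ is a homomorphism and $h\circ s=\pi$. Since $h$ sends new facts to crossing facts, $h\colon W\to T^\sharp(X\cup Y)$ is a homomorphism too.

It remains to check that each $a\in W$ satisfies $\lambda$. Let $B$ be the substructure induced on the ball of radius $D$ around $a$. If no element of $B$ occurs in a new fact, then $B$ is also the ball around $a$ in $W_1$ or $W_2$, and so $\lambda(a)$ holds.

Otherwise, all of $h(B)$ lies within distance $2D$ of an element of a crossing fact. It therefore contains none of the elements $w_v$, and $h$ maps $B$ into $T$. Hence $B$ is coverable, so $B\in\W$. Thus $\lambda(a)$ holds in $B$, and by locality in $W$.
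\end{proof}

\begin{definition}
Let $T$ be a tree, $v\in T$, and $M$ a finite loop-free $\sigma$-structure. The tree $T[v,M]$ consists of $M$, as a new block, and a separate copy $T_a$ of $T$ for each $a\in M$, where $a$ is linked to the copy $v_a$ of $v$. For $X\subseteq T$, we write $X_a$ for the copy of $X$ in $T_a$, and put $X[M]=\bigcup_{a\in M}X_a$.
\end{definition}

\begin{lemma}\label{lem:insert}
Suppose that $L$ does not express $q$. Let $(T,X)$ be a marked tree and $v\in T\setminus X$. If $(T[v,M],X[M])$ is realizable for every finite loop-free $M$, then $(T,X\cup\{v\})$ is realizable.
\end{lemma}

\begin{proof}
Put $X'=X\cup\{v\}$. Let $\sigma'$ be a fresh copy of $\sigma$, and let $q'$ be the corresponding copy of $q$. By renaming, $L$ does not express $q'$. Let $\beta\in L$ be the conjunction of $\omega$ and \GFO-sentences stating the following, where $W$ is the $\tau$-structure induced on $U$ and $H$ is a fresh unary symbol.
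\begin{enumerate}[(i)]
\item Fresh unary predicates $C_t$, for $t\in T^\sharp(X')$, partition $U$ and describe a homomorphism $h\colon W\to T^\sharp(X')$.
\item $H\subseteq C_{w_v}$. Every $\sigma'$-fact $R'(\bar a)$ has all its elements in $H$ and is accompanied by the $\sigma$-fact $R(\bar a)$.
\item For each $a\in H$ there is a homomorphism $s_a\colon T^\flat(X)\to W$ such that $h\circ s_a=\pi$ and $a$ is linked to $s_a(v)$.
\end{enumerate}
Condition (iii) is written as $\forall u(H(u)\to\exists\bar z(G(u,\bar z)\land\eta))$, where $G$ is fresh, $\bar z$ has one variable for each element of $T^\flat(X)$, and $\eta$ is a conjunction of atoms.

\medskip\noindent\textbf{Claim:} The $\sigma'$-copy of each finite loop-free $M$ has an injective homomorphism into a model of $\beta$.

\medskip\noindent\emph{Proof of claim:}
Take a realization $(W,s,g)$ of $(T[v,M],X[M])$, and a model of $\omega$ that induces $W$ on $U$. As $g\circ s$ fixes $M$, the map $s$ is injective on $M$. Put $H=s(M)$, and let the $\sigma'$-facts be the copies of the $s$-images of the facts of $M$. There is a homomorphism
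\[f\colon T[v,M]^\sharp(X[M])\to T^\sharp(X')\]
that sends all of $M$ to $w_v$ and each $T_a^\sharp(X_a)$ to its original $T^\sharp(X)$. Then (i) and (ii) hold with $h=f\circ g$. The restrictions of $s$ to the structures $T_a^\flat(X_a)$ witness (iii). This proves the claim.

\medskip
By the claim and Lemma~\ref{lem:crit}, we cannot have $\beta\models\neg q'$. So some model of $\beta$ satisfies $q'$. In this model $W\in\W$, and (ii) gives a homomorphism $Q\to W$ with image in $H\subseteq h^{-1}(w_v)$. Let $a$ be the image of the root. Combining this homomorphism, used on $Q_v$, with $s_a$ gives a homomorphism $s\colon T^\flat(X')\to W$ with $h\circ s=\pi$.
\end{proof}

\head{Bringing marks together}
The rest is combinatorial. Let $\Der$ be the least isomorphism-closed class of marked trees that is closed under the following rules.
\begin{enumerate}[label=(R\arabic*),start=0,leftmargin=*]
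\item $(T,\emptyset)\in\Der$.
\item If $(T,X),(T,Y)\in\Der$ and $d(X,Y)\ge4D+1$, then $(T,X\cup Y)\in\Der$.
\item If $v\in T\setminus X$ and $(T[v,M],X[M])\in\Der$ for all finite loop-free $M$, then $(T,X\cup\{v\})\in\Der$.
\end{enumerate}
The premises of (R2) can have many more marks than its conclusion. What we gain is that marks in different copies of $T$ are farther apart.

\begin{lemma}\label{lem:comb}
Every marked tree belongs to $\Der$.
\end{lemma}

\begin{proof}
Say that a tree $T'$ \emph{extends} $T$ if $T$ is the substructure induced on some of the blocks of $T'$, with those same blocks. A path that leaves $T$ can return only through the link by which it left. So distances between elements of $T$ are the same in $T$ and in $T'$.

\medskip\noindent\textbf{Claim 1:} If $(T,X)\in\Der$ and $T'$ extends $T$, then $(T',X)\in\Der$.

\medskip\noindent\emph{Proof of claim:}
Use induction on the derivation of $(T,X)$. The case (R0) is trivial. For (R1), distances are unchanged. For (R2), $T'[v,M]$ extends $T[v,M]$.

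\medskip\noindent\textbf{Claim 2:} For every $n\ge1$, if $(T,X),(T,Y)\in\Der$ and $d(X,Y)\ge n$, then $(T,X\cup Y)\in\Der$.

\medskip\noindent\emph{Proof of claim:}
For $n\ge4D+1$ this is (R1). We proceed downwards. Let $1\le n\le4D$, and assume the claim for $n+1$. We prove it for $n$ by an inner induction on the derivation of $(T,X)$, for all $Y$ simultaneously. The case (R0) is trivial.

Suppose that $X=X_1\cup X_2$ is obtained by (R1). The inner hypothesis for $(T,X_2)$ gives $(T,X_2\cup Y)\in\Der$. Since $d(X_1,X_2\cup Y)\ge n$, the inner hypothesis for $(T,X_1)$ gives $(T,X\cup Y)\in\Der$.

Suppose that $X=X_0\cup\{v\}$ is obtained by (R2). Then $d(v,Y)\ge n$, and in particular $v\notin Y$. Fix a finite loop-free $M$, and put $T'=T[v,M]$. By Claim~1, $(T',Y_a)\in\Der$ for each $a\in M$. For $a\ne b$, every path from $Y_a$ to $Y_b$ passes through $v_a,a,b,v_b$. Hence
\[d(Y_a,Y_b)\ge2n+2\ge n+1.\]
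Repeated use of the claim for $n+1$ now gives $(T',Y[M])\in\Der$.

Moreover, $d(X_0[M],Y[M])\ge n$. Within one copy of $T$ this follows from $d(X_0,Y)\ge n$, and between copies from $d(v,Y)\ge n$. The pair $(T',X_0[M])$ is a premise in the derivation of $(T,X)$. So the inner hypothesis applies to it and yields $(T',(X_0\cup Y)[M])\in\Der$. As $M$ was arbitrary, (R2) gives $(T,X_0\cup Y\cup\{v\})\in\Der$. This proves the claim.

\medskip
By (R0) and (R2), $\Der$ contains every $(T,\{v\})$. Claim~2 with $n=1$ then lets us add the marks of any $X$ one at a time.
\end{proof}

These lemmas combine to give the proposition.

\propkey*

\begin{proof}
We have already dealt with the case where $T_0$ has a loop. In the other case, suppose that $L$ does not express $q$. By Lemmas~\ref{lem:glue} and~\ref{lem:insert}, the realizable marked trees are closed under (R0)--(R2). By Lemma~\ref{lem:comb}, $(T_0,\{x,y\})$ is realizable. So $F$ has a homomorphism to a member of $\W$, contradicting Lemma~\ref{lem:local}(b).
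\end{proof}

\thmmain*

\begin{proof}
We first show that $L$ expresses every CQ-sentence $q$. Define the \emph{weight} of $q$ as the number of variable occurrences in its atoms of arity at least two, minus the number of distinct variables in those atoms. Weight is non-negative, is additive over connected components, and ignores unary atoms. We use induction on the weight. By closure under conjunction, we may assume that $q$ is connected.

If the weight is $0$, then $q$ has at most one atom of arity at least two. That atom, or $x=x$ if there is none, guards all the others. So $q$ is expressible in \GFO.

Otherwise some variable $x$ occurs at least twice in such atoms. Replacing one of these occurrences by a fresh variable $y$ gives a CQ $\varphi(x,y)$ with $q\equiv\exists x\,\varphi(x,x)$, whose existential closure has smaller weight. If $\varphi$ is connected, then the induction hypothesis and Proposition~\ref{prop:key} show that $L$ expresses $q$. If not, then $\varphi\equiv\varphi_1(x)\land\varphi_2(y)$, where $\varphi_1,\varphi_2$ are its two components. In that case $\neg q$ holds exactly when there are sets $P_1,P_2$ satisfying
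\[\forall x(P_1(x)\lor P_2(x))\land\bigwedge_{i=1,2}\neg\exists x(P_i(x)\land\varphi_i(x)).\]
By the induction hypothesis, $\neg q$ is projective. So $L$ expresses $q$ by Lemma~\ref{lem:proj}.

It follows that $L$ expresses all positive existential sentences. Indeed, after eliminating equalities, each of them is $\top$ or a disjunction of CQs.

Now let $\psi$ be a \GNFO-sentence. For each subformula $\chi(\bar x)=\alpha\land\neg\xi$, introduce a fresh symbol $R_\chi$. For any subformula $\xi$, let $\xi^\circ$ be the positive existential formula obtained by replacing its maximal subformulas $\chi$ of this kind by $R_\chi(\bar x)$. Then $\psi$ holds exactly when some expansion satisfies $\psi^\circ$ and, for each $\chi=\alpha\land\neg\xi$, the three sentences
\begin{gather*}
\forall\bar x(R_\chi(\bar x)\to\alpha),\qquad\neg\exists\bar x(R_\chi(\bar x)\land\xi^\circ),\\
\forall\bar x(\alpha\to R_\chi(\bar x)\lor\xi^\circ).
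\end{gather*}
We know that $L$ expresses $\psi^\circ$ and the first two of these. In the third, write $\xi^\circ$ as $\bigvee_i\exists\bar y_i\eta_i$, with each $\eta_i$ a conjunction of atoms. Guarding each $\eta_i$ by a fresh atom $G_i(\bar x,\bar y_i)$ produces a \GFO-sentence, and shows that the third sentence is projective. Hence $\psi$ is projective.

The same argument applies to the \GNFO-sentence $\exists x(x=x\land\neg\psi)$. By Lemma~\ref{lem:proj}(c), $L$ expresses $\psi$.
\end{proof}

\cormain*

\begin{proof}
(a) We first derive sentential CIP by a standard argument. Let $\alpha\models\beta$ be $L$-sentences with common signature $\sigma$, and let $P$ be fresh. The sentence
\[(\alpha\land\forall xP(x))\lor(\neg\beta\land\forall x\neg P(x))\]
implicitly defines $P$ from $\sigma$. Otherwise a model of $\alpha$ and a model of $\neg\beta$ would have the same $\sigma$-reduct, and could be merged into a model of $\alpha\land\neg\beta$. If $\chi(x)$ is an explicit definition of $P$, then $\exists x\chi$ is an interpolant. So Theorem~\ref{thm:main} applies.

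Let $\chi(\bar x)=(\exists\bar z\alpha)\land\xi$ be a self-guarded \GNFO-formula with free variables, and let $R$ be fresh. Then $\forall\bar x(R(\bar x)\leftrightarrow\chi)$ is equivalent to
\[\neg\exists\bar x(R(\bar x)\land\neg\chi)\land\neg\exists\bar x\bar z(\alpha\land\neg R(\bar x)\land\xi).\]
This is expressible in \GNFO, and hence in $L$. It implicitly defines $R$ from $\sig(\chi)$, and any explicit definition is equivalent to $\chi$.

(b) Theorem~\ref{thm:main} applies. For a \GNFO-formula $\chi(x_1,\dots,x_n)$ with $n\geq1$, and fresh symbols $G,P_1,\dots,P_n$, it follows that $L$ expresses
\begin{align*}
\gamma&:=G(\bar x)\land\neg\exists\bar x(G(\bar x)\land\neg\chi),\\
\delta&:=\textstyle\bigvee_i\neg P_i(x_i)\lor\exists\bar x(\bigwedge_iP_i(x_i)\land\chi).
\end{align*}
We have $\exists G\,\gamma\equiv\chi\equiv\forall\bar P\,\delta$. Hence $\gamma\models\delta$, and every interpolant is equivalent to $\chi$.
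\end{proof}

\section{Proofs of Theorem~\ref{thm:limits} and Proposition~\ref{prop:one}}\label{app:limits}

All four logics come from one operation on structures. It is a guarded analogue of the ultrafilter extension of modal logic. The connection between infinite chromatic number and reflexive ultrafilters, which we use below, is known from that setting~\cite{Hughes,GHV}.

\begin{definition}
Let $M$ be a structure. A \emph{type} on a finite set $S$ is an ultrafilter on the set of injections $S\to M$. Restriction of injections maps a type on $S$ to a type on each subset of $S$.

We build a set $M^*$ together with a family of finite subsets, called \emph{faces}, that is closed under subsets. Each face $S$ carries a type $p_S$, and these types are compatible with restriction.
\begin{itemize}
\item Start with the empty face. For each type $p$ on $\{0,1\}$ whose two restrictions to singletons give the same ultrafilter on $M$, add three fresh points $a_0,a_1,a_2$. Make each pair $(a_i,a_{i+1})$, with indices modulo $3$, a face of type $p$. The triple is not a face.
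\item Repeat the following $\omega$ times. For each existing face $S$, each $j\ge1$, and each type $p$ on $S\sqcup\{1,\dots,j\}$ that restricts to $p_S$, add $j$ fresh points which together with $S$ form a face of type $p$.
\end{itemize}
Subsets of new faces receive the restricted types. Finally, $R(\bar a)$ holds in $M^*$ if the entries of $\bar a$ form a face $S$ and $\{g:M\models R(g\bar a)\}\in p_S$.
\end{definition}

The points, faces and types depend only on the domain of $M$. So the operation $*$ respects isomorphisms and commutes with reducts and renamings.

\begin{lemma}\label{lem:star}~
\begin{enumerate}[(a)]
\item $M$ and $M^*$ satisfy the same \GFO-sentences.
\item If $E^M$ is symmetric and irreflexive and has no proper colouring with finitely many colours, then $M^*\models t_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by induction that, for each \GFO-formula $\psi$, face $S$ and tuple $\bar a$ from $S$,
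\[M^*\models\psi(\bar a)\iff\{g:M\models\psi(g\bar a)\}\in p_S.\]
Taking $S=\emptyset$ then gives (a). By compatibility, we may assume that $S$ is the set of entries of $\bar a$. The atomic cases follow from the definition and from the injectivity of $g$. The Boolean cases hold because $p_S$ is an ultrafilter.

Let $\psi=\exists\bar y(\alpha\land\xi)$, with vacuous quantifiers omitted. If $\bar b$ witnesses $\psi(\bar a)$ in $M^*$, then the guard $\alpha$ makes the entries of $\bar a\bar b$ a face. Apply the induction hypothesis to this face and restrict to $S$.

Conversely, suppose that $p_S$-almost every $g$ has a witness $\bar b_g$ in $M$. The pattern of equalities in $(g\bar a,\bar b_g)$ is constant on a set in $p_S$. On that set, listing the $j$ new entries of $\bar b_g$ in order extends $g$ to an injection $g'\colon S\sqcup\{1,\dots,j\}\to M$. The image of $p_S$ under $g\mapsto g'$ is a type that restricts to $p_S$. It is carried by some face containing $S$ (by $S$ itself if $j=0$). The induction hypothesis provides a witness in that face.

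(b) For $A\subseteq M$, consider the set $\{(a,b)\in E^M:a\in A\Leftrightarrow b\in A\}$. Finitely many subsets $A$ induce a finite colouring of $M$, which has a monochromatic edge. So these sets have the finite intersection property. An ultrafilter containing all of them is a type $p$ on $\{0,1\}$ that contains $E^M$ and has equal restrictions. The three points added for $p$ witness $t_E$.
\end{proof}

Fix a triangle-free graph $\mathbb G$ that has finite subgraphs of arbitrarily large chromatic number, for instance the disjoint union of the Mycielski graphs~\cite{Myc}. Let $\Th_E$ be its \FO-theory, written with edge symbol $E$. Every model $M$ of $\Th_E$ satisfies $\neg t_E$, whereas $M^*\models t_E$ by Lemma~\ref{lem:star}(b).

\thmlimits*

\begin{proof}
Call a sentence \emph{invariant} if it always has the same truth value in $M$ and in $M^*$. All \GFO-sentences are invariant, and $t_E$ is not.

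\smallskip\noindent 1) Write $M^{(i)}$ for the result of applying $*$ to $M$ a total of $i$ times. Put $M\approx M'$ if $M^{(i)}\cong M'^{(j)}$ for some $i,j\geq0$. This is an equivalence relation, and $M\approx M^*$.

Let $L_1$ be generated from the \GFO-sentences by $\neg$, $\land$ and the formation of $\langle\sigma\rangle\alpha$ for $\sigma\subseteq\sig(\alpha)$. The latter sentence has signature $\sigma$, and holds in $M$ if $M\red\sigma\approx M'\red\sigma$ for some model $M'$ of $\alpha$. This logic is closed under renaming. All its sentences are invariant, by induction, so it does not express $t_E$.

Let $\alpha\models\beta$, with common signature $\sigma$. Clearly $\alpha\models\langle\sigma\rangle\alpha$. Let $M$ be a $\sig(\beta)$-structure satisfying $\langle\sigma\rangle\alpha$. There are a $\sig(\alpha)$-structure $M'\models\alpha$ and numbers $i,j$ such that $M^{(i)}$ and $M'^{(j)}$ have isomorphic $\sigma$-reducts. Merge these two structures along the isomorphism. The result satisfies $\alpha$, by invariance, and hence $\beta$. So $M^{(i)}\models\beta$, and therefore $M\models\beta$. Thus $\langle\sigma\rangle\alpha$ is an interpolant.

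\smallskip\noindent 2) Let $L_2$ consist of all invariant \FO-sentences. The closure properties are clear. Suppose that a class and its complement each consist of the reducts of the models of an $L_2$-sentence. By Craig's theorem for \FO, the class is defined by an \FO-sentence. Since $*$ commutes with reducts, both the class and its complement are closed under $*$. So that sentence is invariant.

\smallskip\noindent 3) Call an \FO-sentence $\theta$ \emph{lax} if, for every binary symbol $E$, $t_E\models\theta$ implies $\Th_E\models\theta$. Let $L_3$ be the set of lax sentences. It is closed under renaming and conjunction, and contains no sentence equivalent to $t_E$. Every invariant sentence $\theta$ is lax: if $t_E\models\theta$ and $M\models\Th_E$, then $M^*\models\theta$, and so $M\models\theta$. In particular, $L_3$ contains all \GFO-sentences.

Let $\alpha\models\beta$ be lax sentences with common signature $\sigma$, and let $\theta_0$ be an \FO-interpolant. For each binary $E\in\sigma$ with $t_E\models\beta$, laxness and compactness give some $\delta_E\in\Th_E$ with $\delta_E\models\beta$. Then
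\[\textstyle\theta:=\theta_0\lor\bigvee_E\delta_E\]
is again an interpolant. To see that it is lax, suppose that $t_E\models\theta$. If $E\in\sigma$, then $t_E\models\beta$, so $\delta_E$ is a disjunct of $\theta$. If $E\notin\sigma$, then $\theta$ is valid, because every $\sigma$-structure expands to a model of $t_E$. In both cases $\Th_E\models\theta$.

\smallskip\noindent 4) Let $L_4$ consist of the sentences $\theta$ such that both $\theta$ and $\neg\theta$ are lax. It contains all \GFO-sentences, is closed under renaming and negation, and does not express $t_E$.

Let $\alpha\models\beta$ be in $L_4$, with \FO-interpolant $\theta_0$. Suppose first that $t_E\models\theta_0$ for some $E$, and take the lax interpolant $\theta$ constructed in 3). Since $t_E\land t_{E'}$ is always satisfiable, no $t_{E'}$ entails $\neg\theta$. So $\neg\theta$ is lax too, and $\theta\in L_4$. If instead $t_E\models\neg\theta_0$ for some $E$, apply this argument to $\neg\beta\models\neg\alpha$ and $\neg\theta_0$, and negate the result. In the remaining case, both $\theta_0$ and $\neg\theta_0$ are vacuously lax.
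\end{proof}

\propone*

\begin{proof}
Neither Lemma~\ref{lem:proj} nor the derivation of Theorem~\ref{thm:main} from Proposition~\ref{prop:key} uses that $L$ is first-order. So it suffices to establish Proposition~\ref{prop:key} for $L$. Write $\varphi(x,x)=\exists\bar z\,\eta$, with $\eta$ a conjunction of atoms, and let $G$ be fresh. Then $L$ expresses
\begin{align*}
\gamma(x)&:=\exists\bar z(G(x,\bar z)\land\eta),\\
\delta(x)&:=\neg P(x)\lor\exists uv(P(u)\land P(v)\land\varphi(u,v)).
\end{align*}
We have $\exists G\,\gamma\equiv\varphi(x,x)\equiv\forall P\,\delta$, where the second equivalence follows by considering $P=\{x\}$. Hence $\gamma\models\delta$, and every interpolant is equivalent to $\varphi(x,x)$. It follows that $L$ expresses $\exists x\,\varphi(x,x)$.
\end{proof}

\end{document}
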